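\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Lie}{{\mathcal L}ie_\infty}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fG}{{\mathfrak G}}
\newcommand{\sm}{{\mathsf m}}
\newcommand{\Id}{{\mathrm{Id}}}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\var}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\mip}{\vspace{2.5mm}}

\begin{document}
\sloppy

\title{A short proof of Merkulov's theorem on\\ automorphisms of the Schouten algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Merkulov attached to every Kontsevich type propagator an explicit $\Lie$ isomorphism of polyvector fields. It is an automorphism of the Schouten algebra when the propagator is homogeneous on the boundary. We prove this theorem without using the corner structure of any compactification. The proof rests on a dimension count, and on the fact that the shape of a non-collinear configuration is determined by the directions between its points.
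\end{abstract}
\maketitle

\begin{center}
{\sc Contents}
\end{center}
{\small

1. Introduction

2. {\bf Configuration space $U_n$ and its closure in a product of annuli}

3. {\bf De Rham field theories and $\Lie$ morphisms}

{\sc Appendix}: {\bf Weights of the homogeneous form}

}

\section{Introduction}

{\bf 1.1. Statement of the result.}
Let $\cT=\cT_{poly}(\R^d)$ be the Schouten algebra of a finite-dimensional $\Z$-graded vector space. Its elements are functions of coordinates $x^\nu$ and $\psi_\nu$ with $|x^\nu|+|\psi_\nu|=1$. For a finite set $I$, let $E(I)$ be the set of ordered pairs of distinct elements of $I$, called {\em edges}. A {\em graph}\, $\Ga$ on $I$ is a list of edges $e_1,\ldots,e_l$. It defines an operator
$$
\Phi_\Ga:=\sm\circ\Delta_{e_1}\cdots\Delta_{e_l}:\ \cT^{\ot I}\longrightarrow\cT[-l],
\qquad
\Delta_{(i,j)}:=\sum_{\nu=1}^d\frac{\p^2}{\p x^\nu_{(j)}\p\psi_{(i)\,\nu}},
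$$
where $\sm$ is the multiplication.

Let $V_I:=\C^I/\C$ be the space of $I$-labelled points in the plane modulo translations, and put $z_e:=z_i-z_j$ for $e=(i,j)$. We use two configuration spaces,
$$
U_I:=\{z\in V_I\mid z_e\neq 0\ \text{for all}\ e\},\qquad C_I:=U_I/\R^+\quad(\#I\geq 2),
$$
of dimensions $2\#I-2$ and $2\#I-3$. Polar coordinates $(\theta,r)$ embed $\C^*$ into the closed annulus $K:=S^1\times[0,\infty]$, so there are maps
$$
\fp:U_I\to K_I:=K^{E(I)},\ \ z\mapsto(z_e),
\qquad\quad
\fq:C_I\to T_I:=(S^1)^{E(I)},\ \ z\mapsto(z_e/|z_e|).
$$
We check in \S 3.1 that $U_n$, $K$ and $\fp$ are the space $C_{n,0}$, the space $\widehat{C}_{2,0}$ and the renormalized forgetful maps of \cite{Me1}, written in other coordinates.

A {\em propagator}\, is a closed 1-form $\om$ on $K$ with period $2\pi$ which is either smooth or PA (piecewise semialgebraic). The second class includes minimal forms, in particular those given by the angle functions of \cite{Me1}. Let $\om_{in}$ and $\om_{out}$ be the restrictions of $\om$ to the circles $r=0$ and $r=\infty$. For a propagator $\om$, and for a 1-form $\al$ on $S^1$ with period $2\pi$, set
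$$
\Xi_\Ga:=\bigwedge_{e\in\Ga}\frac{\om_e}{2\pi},\qquad
w_\Ga:=\int_{U_I}\fp^*\Xi_\Ga,\qquad\quad
\Omega^\al_\Ga:=\bigwedge_{e\in\Ga}\frac{\al_e}{2\pi},\qquad
c^\al_\Ga:=\int_{C_I}\fq^*\Omega^\al_\Ga.
$$
Here the subscript $e$ denotes the pull-back from the $e$-th factor of $K_I$ or $T_I$. Let $\fG_{n,l}$ be the set of graphs on $[n]=\{1,\ldots,n\}$ with $l$ edges, taken up to reordering of the edges. Put $F_1:=\Id$, $\mu_1^\al:=0$ and
$$
F_n:=\sum_{\Ga\in\fG_{n,2n-2}}w_\Ga\Phi_\Ga,\qquad
\mu^\al_n:=\sum_{\Ga\in\fG_{n,2n-3}}c^\al_\Ga\Phi_\Ga,\qquad n\geq 2.
$$
The superscripts $in$ and $out$ refer to $\al=\om_{in}$ and $\al=\om_{out}$.

\mip

{\bf 1.1.1. Main Theorem} (Merkulov \cite{Me1}). {\em
\begin{itemize}
\item[(i)] For a PA propagator, the forms $\fq^*\Omega^{in}_\Ga$, $\fp^*\Xi_\Ga$ and $\fq^*\Omega^{out}_\Ga$ constitute a de Rham field theory on $\overline{C}\sqcup\widehat{C}\sqcup\overline{C}$. For any propagator, the weights satisfy the Stokes identities (\ref{weights}) below.
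\item[(ii)] For any propagator, $\mu^{in}$ and $\mu^{out}$ are $\Lie$ structures on $\cT$ whose binary operation is the Schouten bracket, and $F:(\cT,\mu^{in})\to(\cT,\mu^{out})$ is a $\Lie$ isomorphism.
\item[(iii)] If $\om_{in}=\om_{out}=d\theta$, then $F$ is a $\Lie$ automorphism of the Schouten algebra. In general there are explicit $\Lie$ isomorphisms $H^\al$ from the Schouten algebra to $(\cT,\mu^\al)$, so that $(H^{out})^{-1}\circ F\circ H^{in}$ is such an automorphism.
\end{itemize}}

\mip

The notion of a de Rham field theory is recalled in \S 3.2. Part (i) is Main Theorem 4.4.1 of \cite{Me1}. Parts (ii) and (iii) are the result announced in \S 1.1 of that paper, together with its Corollary 4.4.3. The singular $\frac12$-propagator, whose use is left without a rigorous justification in \cite{Me1}, is not a form on $K$. It lies outside the hypotheses of the theorem, and we claim nothing about it.

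\mip

{\bf 1.2. A motivation.}
The proof in \cite{Me1} follows Kontsevich's method \cite{Ko1} of deriving $\Lie$ identities from the Stokes formula. It uses the Fulton-MacPherson spaces $\overline{C}_n$ for the $\Lie$ relations and new spaces $\widehat{C}_{n,0}$ for the morphism equation. Both are described by atlases indexed by metric trees, and the crucial list of boundary strata of $\widehat{C}_{n,0}$ is left as an exercise. The simplest later treatments we know, \cite{Me2} and \cite{MW}, pass from the upper half plane to Euclidean configurations modulo translations, as we do. They still rest on two operads of manifolds with corners.

We take instead the closure of $\fp(U_n)$ in the product of annuli, where the forms $\Xi_\Ga$ already live. This shortens the argument in three places.
\begin{itemize}
\item No trees are needed. The closure is a manifold with boundary away from a set of codimension two (\S 2.2), and this suffices for the Stokes formula (\S 2.3).
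\item The faces are given by copying coordinates, so the forms factorize on them by definition (\S 3.2).
\item The $\Lie$ relations need no Stokes argument of their own. They follow from the morphism equation by conjugation (\S 3.4).
\end{itemize}
The spaces $\overline{C}_n$ and $\widehat{C}_{n,0}$ enter only when we translate the result into the language of \cite{Me1}.

Several ingredients are borrowed. The closure of $\fq(C_n)$ in the torus goes back to Kontsevich \cite{Ko2}. It was studied by Sinha, who notes in \cite[\S 3]{Si} that directions determine a non-collinear configuration; Lemma 2.1.2 is a form of that remark. Such closures are described for all hyperplane arrangements in \cite{NS}. Removing a small singular set by cut-off functions is classical, and so is summing graphs into an exponential. The interpolating propagator of \S 3.4 comes from \cite[\S 4.5]{Me1}. Like \cite{Me1}, we use Kontsevich's vanishing lemma \cite[\S 6.6]{Ko1}; the Appendix proves it by Khovanskii's method \cite{Kh}.

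\mip

{\bf 1.3. Some notation.}
We identify $V_I$ with the space of vectors in $\C^I$ with zero sum, and $C_I$ with the set of unit vectors in $U_I$. The space $U_I$ has its complex orientation, and $C_I$ is oriented so that the map $(0,\infty)\times C_I\to U_I$, $(t,b)\mapsto tb$, preserves orientations. The coordinate $\ell:=r/(1+r)$ identifies $[0,\infty]$ with $[0,1]$, and $K$ with a smooth semialgebraic cylinder in $\R^3$. The set $I/A$ is obtained from $I$ by collapsing a subset $A$ to one element. An integral is zero by convention if the degree of the form differs from the dimension of the domain.

We use two standard facts from \cite[\S\S 2.8, 9.3]{BCR}.
\begin{itemize}
\item[(S1)] Semialgebraic maps do not raise dimension, and $\dim(\overline{X}\setminus X)<\dim X$ for every non-empty semialgebraic set $X$.
\item[(S2)] The number of isolated points in the fibres of a semialgebraic map is bounded.
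\end{itemize}
Let $g:D\to\R^N$ be a bounded smooth semialgebraic map on an oriented semialgebraic $l$-manifold. By (S2) and change of variables, each form $dg_{i_1}\wedge\ldots\wedge dg_{i_l}$ is absolutely integrable on $D$. Hence $\beta\mapsto\int_D g^*\beta$ is a well-defined current $g_*[D]$. We abbreviate $\fp_*[U_I]$ to $[U_I]$ and $\fq_*[C_I]$ to $[C_I]$.

For PA propagators we also use the general formalism in which their integrals are defined \cite{HLTV}.
\begin{itemize}
\item[(PA)] Let $X$ be a compact semialgebraic set. The currents $g_*[D]$ with $g(D)\subset X$ are semialgebraic chains, and these chains form a subcomplex of the complex of currents. PA forms on $X$ are certain cochains on this subcomplex. They form a dg commutative algebra, functorial in $X$, which contains the minimal forms and has cohomology $H^\bullet(X,\R)$. The Fubini rule holds for an exterior product of PA forms on a product of chains.
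\end{itemize}
In particular, an identity between semialgebraic chains can be checked on smooth forms and then evaluated on PA forms.

\section{Configuration space $U_n$ and its closure in a product of annuli}

In this section $I$ is a set with $n\geq 2$ elements.

\mip

{\bf 2.1. Faces.}
A {\em face}\, $f$ is either a subset $A\subseteq I$ with $\#A\geq 2$ (possibly $A=I$), or a partition $P$ of $I$ into at least two blocks. We attach to it the following data.
$$
\begin{array}{c|c|c|c|l}
f & S & U_f & \tau & \text{special edges}\\ \hline
A & A & U_{I/A} & 0 & \text{both ends lie in } A\\
P & P & \prod_{B\in P}U_B & \infty & \text{the ends lie in different blocks}
\end{array}
$$
Define $V_f$ and $K_f$ in the same way as $U_f$. A special edge $e\in E(I)$ determines an edge $\bar e$ of $S$. Any other edge $e$ determines an edge $\bar e$ of $I/A$ or, respectively, of a block $B$. So there is a map
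$$
\iota_f:T_S\times K_f\longrightarrow K_I,\qquad
\iota_f(u,y)_e:=\begin{cases}(u_{\bar e},\tau)&\text{if $e$ is special,}\\ y_{\bar e}&\text{otherwise.}\end{cases}
$$
Put $j_f:=\iota_f\circ(\fq\times\fp):C_S\times U_f\to K_I$. Its domain has dimension $2n-3$.

Extend vectors indexed by a subset of $I$ by zero, and pull back vectors indexed by a quotient of $I$. This gives a decomposition $V_I=V_S\oplus V_f$ of complex vector spaces.

\mip

{\bf 2.1.1. Lemma.} {\em The map $h_f(t,b,a):=\fp(tb+a)$ extends smoothly to a neighbourhood of the subset $t=\tau$ in $[0,\infty]\times C_S\times U_f$, and $h_f(\tau,b,a)=j_f(b,a)$.}

\begin{proof}
Let $f=A$. The $e$-th coordinate of $h_f$ is $(b_e/|b_e|,\,t|b_e|)$ if $e$ is special. Otherwise it is $a_e+tb_e$, with $a_e\neq0$.

Let $f=P$ and put $s=1/t$. The $e$-th coordinate is $a_e$ if $e$ is not special. Otherwise it has the direction of $b_e+sa_e$ and the inverse radius $s/|b_e+sa_e|$, with $b_e\neq 0$.
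\end{proof}

For $\#S\geq3$ let $C_S^\circ\subset C_S$ consist of the non-collinear configurations, and for $\#S=2$ put $C_S^\circ:=C_S$. This is a dense open semialgebraic subset of full measure.

\mip

{\bf 2.1.2. Lemma.} {\em Let $b\in C_S^\circ$, and let $b'\in V_S$ be a unit vector with $b'_e\in\R_{\geq0}\,b_e$ for all $e\in E(S)$. Then $b'=b$.}

\begin{proof}
Call two elements of $S$ by the names $1$ and $2$, and write $b'_1-b'_2=\lambda(b_1-b_2)$ with $\lambda\geq0$. Translate $v:=b'-\lambda b$ so that $v_1=v_2=0$. We have $v_e\in\R b_e$ for all $e$. If $b_k$ is off the line through $b_1$ and $b_2$, then $v_k$ is a real multiple of both $b_k-b_1$ and $b_k-b_2$, so $v_k=0$. If $b_l$ is a further point of that line, choose $b_k$ off the line. Then $v_l$ is a real multiple of both $b_l-b_1$ and $b_l-b_k$, so $v_l=0$. Thus $b'=\lambda b$, and $\lambda=1$.
\end{proof}

{\bf 2.2. The closure of $U_I$.}
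Let $Y$ be the closure of $\fp(U_I)$ in $K_I$, and put
$$
M:=\fp(U_I)\cup\bigcup_f j_f(C_S^\circ\times U_f).
$$
Both sets are semialgebraic, and $M\subset Y$ by Lemma 2.1.1. The union is disjoint, since $f$ can be read off from the radii which are equal to $0$ or $\infty$.

\mip

{\bf 2.2.1. Proposition.} {\em
\begin{itemize}
\item[(a)] The set $M$ is open in $Y$. It is an oriented smooth manifold, smoothly mapped to $K_I$, with interior $U_I$ and with oriented boundary $\sum_P C_P^\circ\times\prod_{B\in P}U_B-\sum_A C_A^\circ\times U_{I/A}$.
\item[(b)] The compact set $Z:=Y\setminus M$ has dimension at most $2n-4$.
\end{itemize}}

\begin{proof}
(a) The map $z\mapsto(z_e)$ is a linear injection on $V_I$. Hence $\fp$ is a homeomorphism of $U_I$ onto the open subset $Y\cap(\C^*)^{E(I)}$ of $Y$.

Now let $y=j_f(b,a)$ with $b\in C_S^\circ$, and suppose that $\fp(z^k)\to y$. Write $z^k=t^kb^k+a^k$, where $t^k\geq 0$, $b^k\in V_S$ is a unit vector and $a^k\in V_f$. We claim that
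\begin{equation}\label{conv}
(t^k,b^k,a^k)\longrightarrow(\tau,b,a).
\end{equation}
If $f=A$, then $z^k_e\to a_e$ for all $e$, so $z^k\to a$. Moreover, $t^kb^k_e=z^k_e$ for special $e$. If $f=P$, then $a^k_e=z^k_e\to a_e$ for non-special $e$, so $a^k\to a$. For special $e$ the number $t^kb^k_e$ then differs by a bounded amount from $z^k_e$, which tends to infinity. In both cases $t^k\to\tau$, $a^k\to a$, and the direction of $b^k_e$ tends to that of $b_e$ for every $e\in E(S)$. By Lemma 2.1.2, the only accumulation point of the unit vectors $b^k$ is $b$. This proves (\ref{conv}).

Take a small compact neighbourhood $N$ of $(\tau,b,a)$ in $[0,\infty]\times C_S^\circ\times U_f$. The map $h_f$ is injective on $N$: for $t\neq\tau$ because $V_I=V_S\oplus V_f$, and for $t=\tau$ by Lemma 2.1.2. So it is a homeomorphism of $N$ onto $h_f(N)\subset M$. By (\ref{conv}), this image contains $O\cap\fp(U_I)$ for some open set $O\ni y$. Being closed, it contains $O\cap Y$. Thus $h_f$ is a boundary chart of $Y$ at $y$.

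The transition map $(t,b,a)\mapsto tb+a$ from this chart to $U_I$ is an orientation preserving diffeomorphism onto an open set. The coordinate $t$ increases towards the boundary when $\tau=\infty$ and away from it when $\tau=0$. This gives the signs.

\smallskip

(b) Let $y=\lim\fp(z^k)$ be any point of $Y$, with radii $r_{ij}$. By the triangle inequality, the conditions $r_{ij}=0$ and $r_{ij}<\infty$ define partitions $R$ and $P$ of $I$, and $R$ refines $P$. For $B\in P$ let $R|B$ be the set of blocks of $R$ contained in $B$. Write $\Theta_S$ for the closure of $\fq(C_S)$ in $T_S$, so that $\dim\Theta_S\leq2\#S-3$ by (S1). The coordinates of $y$ are of three kinds.
\begin{itemize}
\item The edges inside a block $A\in R$ with $\#A\geq2$ have radius $0$. Their directions form a point of $\Theta_A$.
\item For an edge joining two different blocks of $R|B$, the coordinate $y_e\in\C^*$ depends only on those blocks. These coordinates form a point of $\fp(U_{R|B})$.
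\item If $\#P\geq 2$, an edge joining two different blocks of $P$ has radius $\infty$. Its direction depends only on those blocks, since their diameters stay bounded. These directions form a point of $\Theta_P$.
\end{itemize}
In the last two cases one sees this by keeping one point of $z^k$ from each block. So the points with given $R$ and $P$ lie in a copy of a product of these sets. If $s$ is the number of factors of type $\Theta$, the product has dimension at most
$$
\sum_{A\in R}(2\#A-2)+\sum_{B\in P}\bigl(2\#(R|B)-2\bigr)+(2\#P-2)-s=2n-2-s.
$$
This settles the case $s\geq2$. If $s=0$, then $y\in\fp(U_I)\subset M$. If $s=1$, the product is $\iota_f(\Theta_S\times\fp(U_f))$ for a face $f$. Its points outside $M$ have their first component in $\Theta_S\setminus\fq(C_S^\circ)$. As $\fq(C_S^\circ)$ is dense in $\Theta_S$, (S1) lowers the bound by one, to $2n-4$.
\end{proof}

{\bf 2.3. The boundary formula.}
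The following identity does not involve a propagator.

\mip

{\bf 2.3.1. Theorem.} {\em One has an equality of currents, and hence of semialgebraic chains in $K_I$,}
\begin{equation}\label{boundary}
\p[U_I]=\sum_P\iota_{P*}\Bigl([C_P]\times\prod_{B\in P}[U_B]\Bigr)-\sum_A\iota_{A*}\Bigl([C_A]\times[U_{I/A}]\Bigr).
\end{equation}

\begin{proof}
By Proposition 2.2.1(a) we must show that $\int_Md\beta=\int_{\p M}\beta$ for every smooth form $\beta$ of degree $l=2n-3$ on the ambient Euclidean space. Both integrals converge absolutely by \S 1.3. By linearity we may take $\beta=\varphi\,dg_1\wedge\ldots\wedge dg_l$, where $g=(g_1,\ldots,g_l)$ is a coordinate projection.

By Proposition 2.2.1(b) and (S1), $g(Z)$ is a compact null set in $\R^l$. Choose smooth functions $\chi_k:\R^l\to[0,1]$ which vanish near $g(Z)$ and tend to $1$ pointwise on its complement. The form $\chi_k(g)\beta$ has compact support in $M$. Moreover $d(\chi_k(g))\wedge\beta=0$, since $\beta$ already contains every $dg_i$. So the ordinary Stokes formula gives
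$$
\int_M\chi_k(g)\,d\beta=\int_{\p M}\chi_k(g)\,\beta.
$$
On $M$, and likewise on $\p M$, the integrand vanishes wherever $g$ is not a submersion. Where $g$ is a submersion, the preimage of $g(Z)$ has measure zero. Dominated convergence now gives the claim.
\end{proof}

\section{De Rham field theories and $\Lie$ morphisms}

{\bf 3.1. $C_{n,0}$ as the space $U_n$.}
The space $C_{n,0}$ consists of configurations of $n$ distinct points in the upper half plane, modulo real translations and positive dilations. Rescale a configuration so that its lowest point has height $1$, and then take its class modulo all complex translations. This is a semialgebraic homeomorphism $C_{n,0}\to U_n$, and we use it to orient $C_{n,0}$.

For $n=2$ it is given by $z_1-z_2=x+iy$. The space $\widehat{C}_{2,0}$ of \cite[\S 3.5]{Me1} is obtained by adding circles of directions at the values $0$ and $\infty$ of $\sqrt{x^2/2+y^2}$. This function is $r$ times a positive continuous semialgebraic function on $S^1$, so $\widehat{C}_{2,0}=K$.

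The renormalized forgetful map of \cite[\S 3.6]{Me1} translates a pair $(z_i,z_j)$ until its lower point has the height of the lowest point of the whole configuration. In our coordinates it is therefore $z\mapsto z_i-z_j$, a component of $\fp$.

The spaces $\widehat{C}_{n,0}$ and $\overline{C}_n$ are defined as closures of embeddings whose components include those of $\fp$ and $\fq$ respectively. (For $n\geq3$ the components of $\fp$ are the maps $\Psi_{[n],\{i,j\}}$ of \cite[\S 3.2]{Me1}.) So $\fp$ and $\fq$ extend to semialgebraic maps on these spaces. By (S1) the added points form sets of lower dimension, so the extensions send the fundamental chains to $[U_n]$ and $[C_n]$. Hence $w_\Ga$ and $c^\al_\Ga$ are exactly the weights of \cite{Me1}.

\mip

{\bf 3.2. Factorization and a proof of part (i).}
Let $\Ga_A$ consist of the edges of $\Ga$ inside $A$. Let $\Ga/A$ and $\Ga/P$ be the graphs obtained by collapsing $A$, or each block of $P$, to a vertex and deleting the edges inside. By the definition of $\iota_f$, the form $\iota_f^*\om_e$ equals $\om_{\bar e}$ if $e$ is not special. For special $e$ it equals $(\om_{in})_{\bar e}$ or $(\om_{out})_{\bar e}$, according as $\tau=0$ or $\tau=\infty$. Therefore
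\begin{equation}\label{factor}
\iota_A^*\Xi_\Ga=\var_A\,\Xi_{\Ga/A}\wedge\Omega^{in}_{\Ga_A},
\qquad
\iota_P^*\Xi_\Ga=\var_P\,\Omega^{out}_{\Ga/P}\wedge\bigwedge_{B\in P}\Xi_{\Ga_B},
\end{equation}
where $\var_A$ and $\var_P$ are the signs of the indicated reorderings of edges. Evaluating (\ref{boundary}) on the closed form $\Xi_\Ga$, for a graph with $n$ vertices and $2n-3$ edges, gives the Stokes identities
\begin{equation}\label{weights}
\sum_A\var_A\,w_{\Ga/A}\,c^{in}_{\Ga_A}=\sum_P\var_P\,c^{out}_{\Ga/P}\prod_{B\in P}w_{\Ga_B}.
\end{equation}
The Fubini rule adds no signs, because each face has only one odd-dimensional factor.

A {\em de Rham field theory}\, \cite[\S\S 4.2, 4.3]{Me1} assigns to graphs closed forms $\Omega^{in}_\Ga$, $\Omega^{out}_\Ga$ on $\overline{C}_n$ and $\Xi_\Ga$ on $\widehat{C}_{n,0}$, alternating in the edges. The forms $\Xi_\Ga$ must factorize as in (\ref{factor}) on the strata of $\widehat{C}_{n,0}$ labelled by $A$ and $P$. Each $\Omega_\Ga$ must restrict to $\var_A\Omega_{\Ga/A}\wedge\Omega_{\Ga_A}$ on the stratum of $\overline{C}_n$ labelled by $A\subsetneq[n]$. These equalities are only required modulo forms with zero integral.

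Our forms are clearly closed and alternating. A point $(b,a)$ of the stratum $f$ is by definition the limit of $tb+a$ as $t\to\tau$. In \cite{Me1} clusters are centred and normalized differently, but this does not change the limits computed in Lemma 2.1.1. Hence $\fp$ restricts on that stratum to $\iota_f\circ(\fq\times\fp)$, and the pull-back of (\ref{factor}) is the required factorization of $\fp^*\Xi_\Ga$. By the same lemma, the $e$-th component of $\fq$ on the stratum $A$ of $\overline{C}_n$ is the direction of $b_{\bar e}$ for special $e$, and that of $a_{\bar e}$ otherwise. This gives the factorization of $\fq^*\Omega^\al_\Ga$. Part (i) is proved, with exact equalities. \hfill$\Box$

\mip

{\bf 3.3. The morphism equation.}
Permutations of points preserve the orientations of $U_I$ and $C_I$, so $F_n$ and $\mu_n^\al$ are graded symmetric. On $\cT[2]$ they have degrees $0$ and $1$. Hence they are the Taylor components of a coalgebra endomorphism $F$ and of a coderivation $Q^\al$ of $\odot^{\geq1}(\cT[2])$. Since $F_1=\Id$, the map $F$ is invertible. We do not yet know that $Q^\al$ has square zero.

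\mip

{\bf 3.3.1. Proposition.} {\em For every propagator, $F\circ Q^{in}=Q^{out}\circ F$.}

\begin{proof}
The operators $\Delta_e$ are odd and have constant coefficients, so they anticommute. Multiply operator-valued forms by the rule $(\beta\ot D)(\beta'\ot D')=(\beta\wedge\beta')\ot DD'$, with no sign. Then the elements $\om_e\ot\Delta_e$ commute and have square zero. Put
$$
G_I:=\exp\sum_{e\in E(I)}\frac{\om_e}{2\pi}\ot\Delta_e,\qquad
G^\al_I:=\exp\sum_{e\in E(I)}\frac{\al_e}{2\pi}\ot\Delta_e.
$$
Graphs with a repeated edge have zero weight, so expanding the exponentials gives
$$
F_I=\sm\circ\int_{[U_I]}G_I,\qquad \mu^\al_I=\sm\circ\int_{[C_I]}G^\al_I,
$$
where the subscript $I$ labels the inputs. Separating the special edges from the others, we get
$$
\iota_A^*G_I=G_{I/A}\cdot G^{in}_A,\qquad \iota_P^*G_I=G^{out}_P\cdot\prod_{B\in P}G_B.
$$
Here, for an edge $\bar e$ of a quotient $J=I/A$ or $J=P$, the operator $\Delta_{\bar e}$ is read as the sum of the $\Delta_e$ over all edges $e$ above $\bar e$. By the Leibniz rule, the partial multiplication $\sm_J:\cT^{\ot I}\to\cT^{\ot J}$ turns this sum into the usual edge operator on $\cT^{\ot J}$:
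$$
\sm_J\circ\sum_{e\mapsto\bar e}\Delta_e=\Delta_{\bar e}\circ\sm_J.
$$
Now evaluate (\ref{boundary}) on the closed form $G_I$ and compose with $\sm$. We obtain
$$
\sum_AF_{I/A}\circ\bigl(\mu^{in}_A\ot\Id\bigr)=\sum_P\mu^{out}_P\circ\bigotimes_{B\in P}F_B.
$$
The two sides are the Taylor components of $FQ^{in}$ and $Q^{out}F$. Both maps are coderivations along $F$, so they coincide.
\end{proof}

{\bf 3.4. A proof of parts (ii) and (iii).}
Both graphs in $\fG_{2,1}$ have $c^\al_\Ga=1$. Hence $\mu_2^\al=\sm\circ(\Delta_{(1,2)}+\Delta_{(2,1)})$, which is the Schouten bracket in its graded symmetric form. For $\al=d\theta$ all higher operations vanish by the Appendix. So $Q^{d\theta}$ is the codifferential of the Schouten algebra, and $(Q^{d\theta})^2=0$.

Any $\al$ with period $2\pi$ can be written as $d\theta+d\varphi$, with $\varphi$ smooth or PA as the case may be, because the period detects $H^1(S^1,\R)$. The form $d\theta+d(\ell\varphi)$ is a propagator with inner value $d\theta$ and outer value $\al$. Let $H^\al$ be the map $F$ attached to it. Proposition 3.3.1 gives
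$$
Q^\al=H^\al\circ Q^{d\theta}\circ(H^\al)^{-1}.
$$
Hence $(Q^\al)^2=0$. So $\mu^\al$ is a $\Lie$ structure, and $H^\al$ is a $\Lie$ isomorphism from the Schouten algebra to $(\cT,\mu^\al)$. Applying Proposition 3.3.1 to the given propagator $\om$ now proves (ii) and (iii). \hfill$\Box$

\bigskip

\begin{center}
{\sc Appendix: Weights of the homogeneous form}
\end{center}

\mip

{\bf Lemma} (Kontsevich \cite{Ko1}). {\em If $n\geq3$ and $\Ga\in\fG_{n,2n-3}$, then $c_\Ga^{d\theta}=0$.}

\begin{proof}[Proof (after \cite{Kh})]
Put $m=n-2\geq1$, let $e_0,\ldots,e_{2m}$ be the edges of $\Ga$, and set
$$
W:=\{z\in V_n\mid z_{e_0}=1,\ z_{e_k}\neq0\ \text{for all}\ k\}.
$$
This is an open subset of a complex affine space of dimension $m$. Rotations identify $C_n$ with $S^1\times W$ up to a null set. The integrand becomes a constant multiple of $d\theta\wedge\eta$, where $\eta:=\bigwedge_{k=1}^{2m}d\arg z_{e_k}$. By \S 1.3, $\eta$ is absolutely integrable on $W$. We must show that $\int_W\eta=0$.

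Multiplication of tangent vectors by $i$ has real determinant $1$ and pulls $d\arg z_e$ back to $d\log|z_e|$. Therefore $\eta=L^*vol$, where
$$
L:=(\log|z_{e_1}|,\ldots,\log|z_{e_{2m}}|):W\longrightarrow\R^{2m}.
$$
If the affine map $(z_{e_1},\ldots,z_{e_{2m}})$ is not injective on $\{z_{e_0}=1\}$, then $\eta=0$. Otherwise it embeds $W$ as a closed subset of $(\C^*)^{2m}$, so $L$ is proper. For every smooth compactly supported function $\chi:\R^{2m}\to[0,1]$ we then have
$$
\int_W\chi(L)\,\eta=\deg L\cdot\int_{\R^{2m}}\chi\,vol.
$$
The left side is bounded by $\int_W|\eta|$, while $\int\chi\,vol$ can be arbitrarily large. So $\deg L=0$. Letting $\chi$ increase to $1$ gives $\int_W\eta=0$.
\end{proof}

\end{document}
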